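\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Crit}{\mathrm{Crit}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Second-Order Tail Asymptotics for the Distribution of Quadratic Weyl Sums}
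\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_N(x;c,\alpha)=\sum_{n=1}^N\exp\{2\pi i((\frac12n^2+cn)x+\alpha n)\}$, with $x$ drawn from an absolutely continuous law. The limiting probability that $N^{-1/2}|S_N|$ exceeds $R$ was known up to a relative error $O_\varepsilon(R^{-2+\varepsilon})$. We find the next term. If $(c,\alpha)\notin\Q^2$, the probability is $\frac{6}{\pi^2}R^{-6}+(Q(R^2)+o(1))R^{-10}$, where $Q$ is an explicit, non-constant, almost periodic function of positive mean. The optimal relative error is therefore $O(R^{-4})$. For every rational pair with a heavy tail, including $c=\alpha=0$, the relative error is $O(R^{-3})$, again with an explicit almost periodic coefficient. The exponent $3$ is optimal for all but finitely many such pairs modulo $\Z^2$. We also improve the tail estimates for products of two sums. The proof works directly with the sharp cut-off, and rests on the fact that the chord-to-arc ratio of the Cornu spiral has no degenerate critical points.
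\end{abstract}

\tableofcontents

\section{Introduction}

Write $\e(t)=e^{2\pi it}$. The object of this paper is the quadratic Weyl sum
\[
S_N(x;c,\alpha)=\sum_{n=1}^N\e\big((\tfrac12n^2+cn)x+\alpha n\big),
\]
where $c,\alpha\in\R$ are parameters and $x$ is sampled from an absolutely continuous probability measure $\lambda$ on $\R$. For $b\ge1$, the random variable $\frac1N|S_N\overline{S_{\lfloor bN\rfloor}}|$ has a limit law as $N\to\infty$, and this law does not depend on $\lambda$ \cite{JvH,M,CM,CGO,CO}. Let $\cP_b(T)$ be the mass that it gives to $(T,\infty)$, and put $\cP=\cP_1$. Thus, at continuity points,
\[
\cP(R^2)=\lim_{N\to\infty}\lambda\Big\{x\in\R:\ \frac{|S_N(x;c,\alpha)|}{\sqrt N}>R\Big\}.
\]
The asymptotic formulas below have continuous main terms, so they hold for the upper and lower limits at all $R$.

The \emph{level} of a pair $(c,\alpha)\in\Q^2$ is the order $r$ of $(\alpha+\frac12,c+\frac12)$ in $\R^2/\Z^2$. The pair $(0,0)$ has level $2$. For even $r$ put
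\[
\beta_r=\frac{12}{\pi^2}\,\frac{\varphi(r/2)}{J_2(r)},
\]
where $\varphi$ is Euler's function and $J_2(r)$ is the number of points of order $r$ in $\R^2/\Z^2$. In particular $\beta_2=4/\pi^2$. The best earlier estimates are as follows.

\begin{itemize}
\item Rational case. If the level $r$ is even, then for every $\varepsilon>0$
\begin{equation}\label{old-rat}
\cP(R^2)=\beta_r(\log2)R^{-4}\big(1+O_\varepsilon(R^{-2+\varepsilon})\big).
\end{equation}
For $c=\alpha=0$ the main term is due to Marklof \cite{M} and the error term to Cellarosi, Griffin and Osman \cite{CGO}. Cellarosi and Osman \cite{CO} treated the other rational pairs, and showed that the limit law has compact support when $r$ is odd.
\item Irrational case. If $(c,\alpha)\notin\Q^2$, then for every $\varepsilon>0$
\begin{equation}\label{old-irr}
\cP(R^2)=\frac{6}{\pi^2}R^{-6}\big(1+O_\varepsilon(R^{-2+\varepsilon})\big).
\end{equation}
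This is proved in \cite{CGO}. Cellarosi and Marklof \cite{CM} had obtained the relative error $O(R^{-12/31})$.
\end{itemize}

The relative error $O_\varepsilon(R^{-2+\varepsilon})$ also appears in the recent tail asymptotics of Griffin, Marklof and Osman \cite{GMO} for smooth theta sums in several variables.

We determine the next term in \eqref{old-rat} and \eqref{old-irr}. Almost periodicity is meant in the sense of Bohr. The functions $\Pi_r$ and $\Pi_{\mathrm{irr}}$ below are given by the absolutely convergent series \eqref{Pi}.

\begin{theorem}\label{thm-rat}
Let $(c,\alpha)\in\Q^2$ have even level $r$. There is a real almost periodic function $\Pi_r$ of mean zero such that, as $R\to\infty$,
\[
\cP(R^2)=\frac{\beta_r\log2}{R^4}+\frac{\Pi_r(R^2)+o(1)}{R^7}.
\]
In particular, $\cP(R^2)=\frac{4\log2}{\pi^2}R^{-4}(1+O(R^{-3}))$ when $c=\alpha=0$. For all but finitely many even $r$ we have $\Pi_r\not\equiv0$, so that the relative error is $\Omega_\pm(R^{-3})$. For no even $r$ is the relative error $o(R^{-4})$.
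\end{theorem}

\begin{theorem}\label{thm-irr}
Let $(c,\alpha)\notin\Q^2$. There is a real almost periodic function $\Pi_{\mathrm{irr}}\not\equiv0$ of mean zero such that, as $R\to\infty$,
\[
\cP(R^2)=\frac{6}{\pi^2R^6}+\frac{\kappa+\Pi_{\mathrm{irr}}(R^2)+o(1)}{R^{10}},
\qquad
\kappa=\frac5{\pi^2}\iint_{\R^2}\Big|\int_0^1\e(\tfrac12at^2+vt)\de t\Big|^8\de a\de v.
\]
In particular, the relative error in \eqref{old-irr} is $O(R^{-4})$ and is not $o(R^{-4})$, and the tail has no asymptotic expansion in powers of $R$ beyond its first term.
\end{theorem}

For products of two sums, \cite[Theorems 1.5 and 1.6]{CGO} give the relative error $O_\varepsilon(R^{-2+\varepsilon})$, with leading constants $D_{\mathrm{rat}}(b)$ and $D_{\mathrm{irr}}(b)$ that we recall in \eqref{D}. These estimates can be improved as well.

\begin{theorem}\label{thm-prod}
Let $b\ge1$.
\begin{itemize}
\item[(i)] If $(c,\alpha)\notin\Q^2$, then $\cP_b(R^2)=\frac{2}{\pi^2}D_{\mathrm{irr}}(b)R^{-6}\,(1+o(R^{-2}))$.
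\item[(ii)] If $(c,\alpha)\in\Q^2$ has even level $r$, then
\[
\cP_b(R^2)=\tfrac12\beta_rD_{\mathrm{rat}}(b)R^{-4}\big(1+O(R^{-2-1/\nu(b)})\big),
\]
where $\nu(b)$ is a positive integer which equals $1$ for all but countably many $b$.
\item[(iii)] If $c=\alpha=0$ and $b=1+1/n$ with $n$ a sufficiently large integer, then the relative error in (ii) is not $o(R^{-3})$.
\end{itemize}
\end{theorem}

Our starting point is the description of the limit law by Jacobi theta functions \cite{M,CM,CGO,CO}. Unlike those papers, we do not smooth the cut-off in order to estimate the tail. In Section \ref{sec-cusp} we expand the theta function of the indicator in the cusp. The main term is a Fresnel integral $I$, as in the classical expansion of theta sums \cite{FJK}. The next term is a trigonometric series which is bounded, by a theorem of Arkhipov and Oskolkov \cite{AO}. Oskolkov \cite{O} used the same series to bound incomplete Gauss sums, and Demirci Akarsu and Marklof \cite{DM} used such series to describe their distribution.

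This expansion already gives the relative error $O(R^{-2})$. The further saving comes from an oscillatory integral with phase $R^2/|I|^2$, taken over $\R$ in the rational case and over $\R^2$ in the irrational case. The phase has infinitely many critical points. In Section \ref{sec-crit} we show that all of them are nondegenerate, with enough uniformity to sum their contributions in Sections \ref{sec-tail} and \ref{sec-proofs}.

\begin{remark}
The error terms in \eqref{old-rat} and \eqref{old-irr} are described in \cite[Remark 1.8]{CGO} as optimal, in the sense that $\varepsilon=0$ cannot be included. By the theorems above, this is a limitation of the smoothing method and not a property of the distribution.
\end{remark}

\begin{remark}
We do not prove that $\Pi_r\not\equiv0$ for every even $r$. In particular, for $c=\alpha=0$ and $b=1$ we only show that the optimal exponent lies in $[3,4]$. It equals $3$ if the explicit integral \eqref{open} is nonzero.
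\end{remark}

\section{Preliminaries}

We treat the two cases together. Put
\[
(d,\beta)=\begin{cases}(1,\beta_r)&\text{in the rational case, with $r$ even,}\\ (2,6/\pi^2)&\text{in the irrational case,}\end{cases}
\qquad k=d+1,\qquad T=R^2.
\]
Throughout, $T$ is large and $s\in\{1,b\}$. Implied constants may depend on $b$, on $r$ and on the order of a derivative.

\subsection{Fresnel integrals}
For $p=(a,v)\in\R^2$ let $\jp=(1+|p|^2)^{1/2}$ and
\[
I_s(p)=\int_0^s\e(\tfrac12at^2+vt)\de t,\qquad I=I_1,\qquad F=|I|^2 .
\]
When $d=1$ we identify $p=a\in\R^d$ with $(a,0)$. We have $F\le1$, with equality only at $p=0$. Van der Corput's lemma \cite[Ch.~VIII]{St}, applied with the first derivative if $|v|\ge2s|a|$ and with the second derivative otherwise, gives for every multi-index $\mu$
\begin{equation}\label{decay}
\partial^\mu I_s(p)\ll\jp^{-1/2}.
\end{equation}
The Cornu spiral is the curve $\cC(t)=\int_0^te^{iw^2/2}\de w$. It satisfies $\cC(\infty)=\sqrt{\pi/2}\,e^{i\pi/4}$ and
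\begin{equation}\label{ImC}
\Im\cC(t)=\int_0^{t^2/2}\frac{\sin w}{\sqrt{2w}}\de w>0\qquad(t>0).
\end{equation}
Hence $I_s(a,0)\neq0$ for all $a$. After the substitution $a=\cot\phi$, $v=-w/\sin\phi$, the constants of \cite{CGO} become
\begin{equation}\label{D}
D_{\mathrm{rat}}(b)=\int_\R|I_1I_b|^2(a,0)\de a,\qquad D_{\mathrm{irr}}(b)=\int_{\R^2}|I_1I_b|^3\de p .
\end{equation}
We use the values $D_{\mathrm{rat}}(1)=2\log2$ and $D_{\mathrm{irr}}(1)=3$ from \cite[Theorems 1.5 and 1.6]{CGO}.

\subsection{A bounded trigonometric series}
All series over $\Z$ are summed symmetrically.

\begin{theorem}[Arkhipov and Oskolkov \cite{AO}]\label{thm-AO}
The symmetric partial sums of
\[
H(t)=H(t,X)=\sum_{n\ne0}\frac{\e(\frac12n^2X+nt)}{2\pi in}
\]
converge for all $t,X\in\R$ and are bounded by an absolute constant.
\end{theorem}

\subsection{Limit theorems}
We follow the notation of \cite{CGO}. The group $G=\mathrm{SL}(2,\R)\ltimes\R^2$ has coordinates $(x+iy,\phi;\xi_1,\xi_2)$. The lattice $\Gamma<G$ is generated by $\Z^2$ and by the two elements that act on $\xi$ as
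\begin{equation}\label{gens}
(\xi_1,\xi_2)\mapsto(-\xi_2,\xi_1),\qquad(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2+\tfrac12,\xi_2).
\end{equation}
Up to a null set, a fundamental domain $\mathcal F_\Gamma$ is given by $|x|\le\frac12$, $|x+iy|\ge1$, $0<\phi<\pi$ and $\xi\in(-\frac12,\frac12]^2$. For a sufficiently regular weight $f$, the Jacobi theta function satisfies
\begin{equation}\label{theta}
\begin{aligned}
|\Theta_f|&=y^{1/4}\Big|\sum_{n\in\Z}f_\phi\big((n-\xi_2)y^{1/2}\big)\,\e\big(\tfrac12(n-\xi_2)^2x+n\xi_1\big)\Big|,\\
f_\phi(w)&=\frac{\e(-1/8)}{\sqrt{\sin\phi}}\int_\R\e\Big(\frac{\frac12(w^2+t^2)\cos\phi-wt}{\sin\phi}\Big)f(t)\de t .
\end{aligned}
\end{equation}
For $\chi_s=\mathbf 1_{(0,s)}$, the function $\Theta_{\chi_s}$ is the almost everywhere limit of the theta functions of certain trapezoids $\chi_s^{(J)}$, $J\to\infty$ \cite[Section 5]{CGO}. These trapezoids are supported in $[0,s]$, have total variation $2$, and tend to $\chi_s$ in $L^1$.

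\begin{theorem}[{\cite[Section 3]{CGO}, \cite[Section 4]{CO}}]\label{thm-limit}
The number $\cP_b(T)$ is the measure of $\{|\Theta_{\chi_1}\Theta_{\chi_b}|>T\}\subset\mathcal F_\Gamma$ with respect to $\frac3{\pi^2}y^{-2}\de x\de y\de\phi\de\upsilon(\xi)$. In the irrational case $\upsilon$ is Lebesgue measure. In the rational case it is the uniform probability measure on the $\Gamma$-orbit $\cO$ of $(\alpha,c)$ in $\R^2/\Z^2$.
\end{theorem}

In \cite{CO} the rational case is stated for a subgroup of index $3$ in $\Gamma$. The limiting measure there is the invariant probability measure on a closed $\mathrm{SL}(2,\R)$-orbit, and it projects to the measure above.

In the variable $\xi-(\frac12,\frac12)$, the maps \eqref{gens} act modulo $\Z^2$ as the standard generators of $\mathrm{SL}(2,\Z)$. So $\cO$ is the translate by $(\frac12,\frac12)$ of the set of points of order $r$, and $|\cO|=J_2(r)$. For even $r$,
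\begin{equation}\label{O0}
\cO_0:=\{\xi_1:(\xi_1,0)\in\cO\}=\{j/r\bmod1:\ \gcd(j,r/2)=1\}.
\end{equation}
This set has $2\varphi(r/2)$ elements and is invariant under translation by $\frac12$.

\section{Growth in the cusp}\label{sec-cusp}

We use the coordinates
\[
u=\frac{\sqrt y}{\sin\phi},\qquad a=\cot\phi,\qquad v=\xi_2u,\qquad X=x+y\cot\phi,\qquad\Xi=\xi_1-\xi_2X,
\]
in which $y=u^2/(1+a^2)$ and $y^{-2}\de y\de\phi=2u^{-3}\de u\de a$. Put
\[
\varepsilon_n=\e(\tfrac12n^2X+n\Xi),\qquad\Sigma_s=\sum_{n\in\Z}\varepsilon_nI_s(a,v-nu),\qquad Y=u|\Sigma_1\Sigma_b| .
\]
Let $\mathbb P$, with expectation $\E$, be the law under which $X$ is uniform on $\R/2\Z$ and $\Xi$ is independent of $X$ and uniform on $\R/\Z$ (if $d=2$) or on $\cO_0$ (if $d=1$). On the space of all $(u,p,X,\Xi)$ with $u>0$ and $p\in\R^d$, define
\[
\mathrm d\fm=\beta u^{-k-1}\de u\de p\de\mathbb P,\qquad\cU=\{u\ge4b\jp\}.
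\]

\begin{prop}\label{prop-cusp}
For large $T$ we have $\cP_b(T)=\fm(\cU\cap\{Y>T\})$. On $\cU$,
\begin{equation}\label{exp1}
\Sigma_s=I_s(p)+\frac{E_s}u+O\Big(\frac{\jp}{u^2}\Big),\qquad E_s=H(\Xi)-\e(\tfrac12as^2+vs)H(\Xi-su).
\end{equation}
If $p$ is restricted to a compact set, then moreover
\begin{equation}\label{exp2}
\Sigma_1=I(p)+\frac{E_1}u+\frac{\widetilde E}{u^2}+O(u^{-3}).
\end{equation}
Here $\widetilde E$ depends on $u$ only modulo $1$, and each of its $p$-derivatives is bounded.
\end{prop}

\begin{proof}
Let $\omega(t)=\e(\frac12at^2+vt)$, and suppose that $n\ne0$ and $b|a|+|v|\le|n|u/2$. Integrate by parts and apply the first derivative test to the remaining integral:
\begin{equation}\label{parts}
\begin{aligned}
I_s(a,v-nu)&=\frac{1-\omega(s)\e(-nus)}{2\pi inu}+\frac1{nu}\int_0^s(at+v)\,\omega(t)\e(-nut)\de t\\
&=\frac{1-\omega(s)\e(-nus)}{2\pi inu}+O\Big(\frac{|p|}{n^2u^2}\Big).
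\end{aligned}
\end{equation}
Together with Theorem \ref{thm-AO}, this shows that $\Sigma_s$ always converges. On $\cU$ it applies to every $n\neq0$ and gives \eqref{exp1}. Two further integrations by parts give \eqref{exp2}, with
\[
\widetilde E=\sum_{n\ne0}\varepsilon_n\frac{\omega'(0)-\omega'(1)\e(-nu)}{(2\pi in)^2}.
\]

Fix $y,\phi,\xi_2$. By \eqref{theta},
\[
|\Theta_{\chi_s^{(J)}}|=\sqrt u\,\Big|\sum_n\varepsilon_n\int\chi_s^{(J)}(t)\,\omega(t)\e(-nut)\de t\Big| .
\]
The integrals tend to $I_s(a,v-nu)$, and they are $O_{u,p}(1/(1+|n|))$ uniformly in $J$. So they converge in $\ell^2$. As a function of $x$, $\varepsilon_n$ has frequency $\frac12n^2-n\xi_2$. These frequencies form a finite union of uniformly separated sets, so the series converge in $L^2(\mathrm dx)$ on bounded intervals. Hence $|\Theta_{\chi_s}|=\sqrt u\,|\Sigma_s|$ almost everywhere.

On $\mathcal F_\Gamma$ we have $u\ge\frac12$, $|a|\le2u$ and $|v|\le u/2$. Thus \eqref{parts} applies to $|n|\ge5b$, and these terms contribute $O(1/u)$ to $\Sigma_s$. By \eqref{decay}, each of the other terms with $n\ne0$ is $O(u^{-1/2})$. So is the term $n=0$ if $u<4b\jp$. In the rational case it is also $O(u^{-1/2})$ whenever $\xi_2\ne0$, because then $|v|\ge u/r$. In these cases $Y=O(1)$.

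For large $T$ we may therefore restrict to $u\ge4b\jp$, and in the rational case to $\xi_2=0$. The inequality $u\geq 4b\jp$ implies $y\ge16$ and $|v|/u\le\frac14$, so the fundamental domain imposes no further condition on $(u,p)$. Given $(u,p)$, the variable $X$ is uniform on an interval of length $1$, and $\Xi$ is independent of it and uniform on $\R/\Z$ or $\cO_0$. The map $(X,\Xi)\mapsto(X+1,\Xi+\frac12)$ fixes every $\varepsilon_n$, so we may take $X$ uniform modulo $2$. Finally, $\mathrm d\xi_2=\mathrm dv/u$ if $d=2$, and $\frac6{\pi^2}|\cO_0|/|\cO|=\beta_r$ if $d=1$. Thus the measure of Theorem \ref{thm-limit} becomes $\fm$.
\end{proof}

\section{Critical points of $F$}\label{sec-crit}

Let $\Crit=\{p\in\R^d:F(p)>0,\ \nabla F(p)=0\}$.

\subsection{Chords of the Cornu spiral}
Put $A=\pi a/2$ and $B=\pi(a/2+v)$. Then
\[
\rho:=|I|=\frac12\Big|\int_{-1}^1e^{i(At^2/2+Bt)}\de t\Big|
\]
is even in $A$ and in $B$, so it suffices to consider $A,B\ge0$. For $A>0$ let
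\[
\tau_1=\frac{B-A}{\sqrt A},\quad\tau_2=\frac{B+A}{\sqrt A},\quad L=\tau_2-\tau_1,\quad\Delta=\cC(\tau_2)-\cC(\tau_1).
\]
Then $|\tau_1|\le\tau_2$, $A=L^2/4$, $B=(\tau_2^2-\tau_1^2)/4$, and $\mathrm dA\de B=\frac14L^2\de\tau_1\de\tau_2$. Completing the square gives $\rho=|\Delta|/L$, which is the ratio of chord to arc.

Where $\Delta\ne0$, let $\vartheta_j=\tau_j^2/2-\arg\Delta\pmod{2\pi}$, and put $s_j=\sin\vartheta_j$ and $\Psi_j=\cos\vartheta_j-\rho$. Write $\partial_j=\partial/\partial\tau_j$. From $\partial_j\log\Delta=(-1)^je^{i\vartheta_j}/|\Delta|$ we get
\begin{equation}\label{grad}
\partial_j\rho=(-1)^j\Psi_j/L,
\end{equation}
\begin{equation}\label{DPsi}
\begin{pmatrix}\partial_1\Psi_1&\partial_2\Psi_1\\ \partial_1\Psi_2&\partial_2\Psi_2\end{pmatrix}
=\begin{pmatrix}-s_1(\tau_1+s_1/|\Delta|)&s_1s_2/|\Delta|\\ -s_1s_2/|\Delta|&-s_2(\tau_2-s_2/|\Delta|)\end{pmatrix}+O\Big(\frac{|\Psi|}L\Big).
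\end{equation}
If $\tau_1\le0$, then $\Delta=\cC(|\tau_1|)+\cC(\tau_2)$ has argument in $(0,\pi)$, by \eqref{ImC}. Since $\tau_1^2/2\ge0$ is congruent to $\vartheta_1+\arg\Delta$, it follows that
\begin{equation}\label{angle}
\tau_1\le0\ \text{ and }\ \vartheta_1\in(0,\pi)\quad\Longrightarrow\quad\tau_1^2/2>\vartheta_1 .
\end{equation}

We also need $M(\tau)=e^{-i\tau^2/2}(\cC(\infty)-\cC(\tau))$, which satisfies $M'=-1-i\tau M$. Rotating the contour gives $M(\tau)=e^{i\pi/4}\int_0^\infty\exp(-t^2/2-e^{-i\pi/4}\tau t)\de t$ for $\tau\ge0$. Insert $e^{-t^2/2}=\int\cos(tw)\de\gamma(w)$, where $\gamma$ is the standard Gaussian measure. For $\tau>0$ this gives
\begin{equation}\label{mills}
M(\tau)=\int_\R\frac{\tau}{w^2-i\tau^2}\de\gamma(w),\qquad-M'(\tau)=\int_\R\frac{w^2}{w^2-i\tau^2}\de\gamma(w).
\end{equation}
Hence $|M(\tau)|\le1/\tau$, and $g:=\Re M$ is positive on $[0,\infty)$. Also $g'(\tau)=-\int w^4(w^4+\tau^4)^{-1}\de\gamma(w)$, so $g$ is strictly convex there.

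\subsection{Nondegeneracy}

\begin{prop}\label{prop-morse}
For $d=1$ and $d=2$, every point of $\Crit$ is a nondegenerate critical point of $F$.
\end{prop}

\begin{proof}
Suppose first that $d=2$. At a critical point with $A>0$ we have $\cos\vartheta_1=\cos\vartheta_2=\rho\in(0,1)$. So $\vartheta_2\equiv\pm\vartheta_1$ and $|s_1|=|s_2|\ne0$.

\emph{Case 1: $A>0$ and $\tau_1\ge0$.} We show that there are no such critical points. Put $M_j=M(\tau_j)$. Then
\begin{equation}\label{chord}
M_1e^{i\vartheta_1}-M_2e^{i\vartheta_2}=|\Delta|=L\cos\vartheta_1 .
\end{equation}
If $\vartheta_2\equiv\vartheta_1$, then $(M_1-M_2)/L=e^{-i\vartheta_1}\cos\vartheta_1$ lies on the circle $|z-\frac12|=\frac12$. By \eqref{mills}, $(M_1-M_2)/L$ is an average of the points $w^2/(w^2-i\tau^2)$. These lie on the same circle and are not almost all equal, so their average lies strictly inside it. This is a contradiction.

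If $\vartheta_2\equiv-\vartheta_1$, then \eqref{chord} reads $(M_1-L/2)e^{i\vartheta_1}=(M_2+L/2)e^{-i\vartheta_1}$. Taking absolute values gives $|M_1|^2-|M_2|^2=L(g(\tau_1)+g(\tau_2))$. Since $(|M|^2)'=-2g$, this means that
\[
\int_{\tau_1}^{\tau_2}g(\tau)\de\tau=\frac L2\big(g(\tau_1)+g(\tau_2)\big),
\]
which contradicts the strict convexity of $g$.

\emph{Case 2: $A>0$ and $\tau_1<0$.} Write $\tau_1=-\sigma$ and $\tau_2=\tau$, so that $0<\sigma\le\tau$. At a critical point the determinant of \eqref{DPsi} is
\[
s_1s_2\big((s_1\tau+s_2\sigma)/|\Delta|-\sigma\tau\big).
\]
Suppose that it vanishes. Then $|\Delta|=s_1/\sigma+s_2/\tau$. This forces $s_1>0$ and
\begin{equation}\label{short}
|\Delta|\le s_1\Big(\frac1\sigma+\frac1\tau\Big).
\end{equation}
Dividing by $L=\sigma+\tau$ gives $\tan\vartheta_1\ge\sigma\tau\ge\sigma^2$, where we take $\vartheta_1\in(0,\pi/2)$. By \eqref{angle}, $\sigma^2/2>\arctan\sigma^2$. Since $\arctan t\ge t/2$ on $[0,2]$, we conclude that $\tau^2\ge\sigma^2>2$.

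On the other hand, $\Re(e^{-i\pi/4}\cC(t))>1/t$ whenever $t\ge\sqrt2$. For $t^2\le\pi$, the left side is $\int_0^t\cos(w^2/2-\pi/4)\de w\ge t/\sqrt2$. For $t^2\ge\pi$, it is at least $\sqrt{\pi/2}-1/t$, and $\sqrt{\pi/2}>2/\sqrt\pi$. Hence $|\Delta|=|\cC(\sigma)+\cC(\tau)|>1/\sigma+1/\tau$, contrary to \eqref{short}.

\emph{Case 3: $A=0$.} Let $j(B)=(\sin B)/B$. Expanding in $A$ gives
\[
F=j^2+\tfrac14A^2\big((j'')^2-jj^{(4)}\big)+O(A^4).
\]
At a critical point $j'=0\ne j$, and the Hessian is diagonal. Near the origin, $F=1-B^2/3-A^2/45+\cdots$. If $B\ne0$, the equation $Bj''+2j'+Bj=0$ and its derivatives give $j''=-j$, $j'''=2j/B$ and $j^{(4)}=(1-8/B^2)j$. The diagonal entries of the Hessian are then $4j^2/B^2$ and $-2j^2$, which are nonzero.

Finally let $d=1$. We have $F(a,0)=\rho^2|_{A=2\pi a,\,B=0}$. Since $\rho$ is even in $B$, a critical point of its restriction to $B=0$ is a critical point in the plane with diagonal Hessian. So the claim follows from the case $d=2$.
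\end{proof}

\subsection{A uniform estimate at infinity}
We use the following elementary fact. If $|\eta|+|\eta'|\gg1$ and $|\eta'|+|\eta''|\ll1$ on an interval of length $1$, then $\{|\eta|\le\epsilon\}$ has measure $O(\epsilon)$ in that interval.

\begin{lemma}\label{lem-1d}
Let $f(a)=|I_1I_b|^2(a,0)$ and $\eta_b(a)=\sqrt a\,f'(a)/(2f(a))$. For large $a$ we have $f\asymp a^{-2}$, and for every $\epsilon>0$ the set $\{|\eta_b|\le\epsilon\}$ meets $[a,a+1]$ in measure $O(\epsilon)$.
\end{lemma}

\begin{proof}
The function $2\sqrt a\,I_s(a,0)$ equals $\e(\frac18)+O(a^{-1/2})$, and its derivative is $s\,\e(\frac12as^2)/\sqrt a$. Hence $f\asymp a^{-2}$ and
\[
\eta_b(a)=\cos(\pi a-\tfrac\pi4)+b\cos(\pi b^2a-\tfrac\pi4)+O(a^{-1/2}),
\]
where each derivative of the error term is also $O(a^{-1/2})$. If $\eta$ denotes the main term, then $|\eta-i\eta'/\pi|$ equals $2$ when $b=1$ and is at least $b-1$ when $b>1$. The fact above applies.
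\end{proof}

\begin{prop}\label{prop-sub}
For $d\in\{1,2\}$, $P\ge1$ and $\epsilon>0$,
\[
\Leb\{p\in\R^d:\ |p|\le P,\ F>0,\ |\nabla F|\le\epsilon F^{3/2}\}\ll\epsilon^dP^d .
\]
\end{prop}

\begin{proof}
Call this set $\mathcal N$. We may assume that $\epsilon$ is smaller than any fixed constant.

By the \L ojasiewicz inequality \cite{Lo}, near each zero of the real analytic function $F$ we have $|\nabla F|\gg F^{\mu}$ for some $\mu<1$. So in any fixed ball, $\mathcal N$ stays in a compact subset of $\{F>0\}$. There it has measure $O(\epsilon^d)$ by Proposition \ref{prop-morse}. It remains to treat large $|p|$. For $d=1$ this is Lemma \ref{lem-1d}, because $|F'|/F^{3/2}\asymp|\eta_1|$.

Let $d=2$, $A>0$, $B\ge0$ and $A+B\ge P_0$. We choose a large constant $\tau_0$ first, then $P_0$ large in terms of $\tau_0$, and then the upper bound for $\epsilon$.

\emph{Region 1: $\tau_1\ge\tau_0$.} Put $w_1=B-A$ and $w_2=B+A$. Note that $w_1\ge\tau_0\sqrt A$, so $w_1$ is large when $P_0$ is. By \eqref{mills},
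\[
4F=\Big|\frac{e^{-iB}m_1}{w_1}-\frac{e^{iB}m_2}{w_2}\Big|^2,\qquad m_j=m(A/w_j^2),\qquad m(z)=\int_\R\frac{\mathrm d\gamma(w)}{1+izw^2}.
\]
The function $m$ and its derivatives are bounded on $\R$, and $m(0)=1$. Hence $F\ll w_1^{-2}$. Write $4F=F_0+\cR$, where $F_0=w_1^{-2}+w_2^{-2}-2\cos(2B)/(w_1w_2)$. Then
\[
\partial_AF_0=2\Big(\frac1{w_1}-\frac1{w_2}\Big)\Big(\frac1{w_1^2}+\frac1{w_2^2}+\frac{1-\cos2B}{w_1w_2}\Big)\ge\frac{4A}{w_2w_1^3},
\qquad
\partial_A\cR\ll\frac{\tau_0^{-2}+w_1^{-1}}{w_1^3}.
\]
If $A\ge B/2$, this gives $\partial_AF\gg w_1^{-3}\gg F^{3/2}$, so $\mathcal N$ contains no such points.

If $A\le B/2$, then $\partial_A^i\partial_B^l\cR\ll B^{-3-i}$. Since $F$ and $F_0$ are even in $A$, the derivative $\partial_A\cR$ vanishes at $A=0$, and so $\partial_A\cR\ll AB^{-5}$. Thus $\partial_AF\gg AB^{-4}$, and $A\ll\epsilon B\ll\epsilon P$ on $\mathcal N$. Moreover $w_1w_2\,\partial_BF=\sin2B+O(1/B)$, and the $B$-derivatives of the error term are also $O(1/B)$. On $\mathcal N$ this quantity is $O(\epsilon)$. For each $A$, this confines $B$ to a set of measure $O(\epsilon P)$. Region 1 therefore contributes $O(\epsilon^2P^2)$.

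In the two remaining regions, $\tau_2\asymp L$ is large, $L\ll\sqrt P$ and $|\Delta|\ll1$. By \eqref{grad} and the chain rule, on $\mathcal N$ we have
\begin{equation}\label{Psismall}
|\Psi|\ll L^2|\nabla_p\rho|\ll\epsilon L^2\rho^2=\epsilon|\Delta|^2\ll\epsilon .
\end{equation}

\emph{Region 2: $0\le\tau_1\le\tau_0$.} Here $|\Delta|\cos\vartheta_1=g(\tau_1)+O(1/\tau_2)$ and $\rho\ll1/\tau_2$. Since $g>0$ on $[0,\tau_0]$, we get $\Psi_1\gg1$. So $\mathcal N$ does not meet this region.

\emph{Region 3: $\tau_1=-\sigma\le0$.} Write $\tau=\tau_2$. By \eqref{ImC}, $|\Delta|\ge\Im\cC(\tau)\gg1$. So by \eqref{DPsi} the off-diagonal entries of the derivative of $\Psi$ are $O(1)$, while $\partial_1\Psi_1\ll1+\sigma$ and $\partial_2\Psi_2\ll\tau$. We claim that, for a small absolute constant $\epsilon_0$,
\begin{equation}\label{diag}
|\Psi|\le\epsilon_0\quad\Longrightarrow\quad|\partial_1\Psi_1|\gg1+\sigma\quad\text{and}\quad|\partial_2\Psi_2|\gg\tau .
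\end{equation}
Indeed, in this situation both $\cos\vartheta_j$ are small, so $|s_j|\ge\frac12$. This gives the second bound. For the first, we have $\partial_1\Psi_1=s_1(\sigma-s_1/|\Delta|)+O(1/\tau)$, which suffices if $s_1<0$. If $s_1>0$, then $\vartheta_1$ is close to $\pi/2$, and \eqref{angle} gives $\sigma^2>3$. Then $|\Delta|\ge\sqrt{2\pi}-1/\sigma-1/\tau>1$, so that $\sigma-s_1/|\Delta|\ge\sigma-1\gg1+\sigma$. This proves \eqref{diag}.

Divide each unit lattice square that meets Region 3, in the half-plane $\sigma\ge0$, into congruent rectangles whose sides are comparable to small fixed multiples of $1/(1+\sigma)$ and $1/\tau$. If a rectangle meets $\{|\Psi|\le\epsilon_0/2\}$, then $|\Psi|\le\epsilon_0$ on all of it. By \eqref{diag}, the diagonal entries then keep their signs there, and their product dominates that of the off-diagonal entries. Hence the average of the derivative of $\Psi$ along any segment in the rectangle is invertible. So $\Psi$ is injective on the rectangle, with Jacobian $\gg(1+\sigma)\tau$ in absolute value.

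By \eqref{Psismall}, $\mathcal N$ thus occupies a proportion $O(\epsilon^2)$ of each rectangle. The rectangles have total area $O(P)$, and $\mathrm dA\de B\ll P\de\sigma\de\tau$. So Region 3 also contributes $O(\epsilon^2P^2)$.
\end{proof}

\section{Tail approximations}\label{sec-tail}

In this section and in Sections \ref{ss-exp} and \ref{ss-sharp} we take $b=1$. Let $\theta$ be the fractional part of $u$, and write
\[
E=E_1=H(\Xi)-\e(\tfrac12a+v)H(\Xi-\theta).
\]
In these sections $\E$ also averages over $\theta\in[0,1)$. As a Fourier series in $X$, the function $E$ has only positive frequencies. Moreover $\int_0^1H(t)\de t=0$ and $\int_0^1|H(t)|^2\de t=\frac1{12}$. Hence
\begin{equation}\label{moments}
\E E=\E E^2=0,\qquad V:=\E|E|^2=\E|H(\Xi)|^2+\tfrac1{12}.
\end{equation}
The constant $V$ does not depend on $p$, and $V=\frac16$ if $d=2$.

The function $E$ is smooth in $p$ but not in $\theta$. We therefore fix $\theta$ and sum over $u\in\theta+\Z$. Let $\psi_1(t)=\{t\}-\frac12$, and let $\psi_2,\psi_3$ be its successive periodic primitives of mean zero. For $U\ge1$, the Euler--Maclaurin formula gives
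\begin{equation}\label{EM}
\mathcal S(U,\theta):=\sum_{\substack{u\in\theta+\Z\\ u>U}}\frac1{u^{k+1}}=\frac1{kU^k}+\frac{\psi_1(U-\theta)}{U^{k+1}}+(k+1)\frac{\psi_2(U-\theta)}{U^{k+2}}+O\Big(\frac1{U^{k+3}}\Big).
\end{equation}

Fix a smooth $\varrho\ge0$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\varrho(2^jt)=1$ for $0<t\le1$. Put $\varrho_j=\varrho(2^jF)$. By \eqref{decay}, $\varrho_j$ is supported where $|p|\ll2^j$. Define
\[
\cP^{(j)}(T)=\int_{\cU\cap\{Y>T\}}\varrho_j\de\fm,\qquad\cE_j(T)=\cP^{(j)}(T)-\frac{\beta}{kT^k}\int\varrho_jF^k\de p .
\]
Suppose that $U_\pm\geq 1$ are functions of $(p,X,\Xi,\theta)$ such that, over the support of $\varrho_j$,
\begin{equation}\label{sandwich}
\{u>U_+\}\subset\cU\cap\{Y>T\}\subset\{u>U_-\}.
\end{equation}
Then
\begin{equation}\label{between}
\beta\,\E\int\varrho_j\,\mathcal S(U_+,\theta)\de p\le\cP^{(j)}(T)\le\beta\,\E\int\varrho_j\,\mathcal S(U_-,\theta)\de p .
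\end{equation}
We use \eqref{between} twice: first to bound $\cE_j$ uniformly in $j$, and then to find its asymptotics for fixed $j$.

\subsection{A bound that is uniform in $j$}

\begin{lemma}\label{lem-ibp}
Let $w\in C_c^\infty(\R^d)$, and let $W$ be real and smooth near $\operatorname{supp}w$. Suppose that the derivatives of $w$ and $W$ of order at most $3$ are $O(1)$ on $\operatorname{supp}w$. Then, uniformly in $\Lambda>0$ and $\theta$,
\[
\int w\,\psi_1(\Lambda W-\theta)\ll\int_{\operatorname{supp}w}(1+\Lambda|\nabla W|^2)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $w_1=w\,\zeta(\Lambda|\nabla W|^2)$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The contribution of $w-w_1$ is bounded trivially. Put $\mathcal Dw_1=\operatorname{div}(w_1\nabla W/|\nabla W|^2)$. Two integrations by parts give
\[
\int w_1\psi_1(\Lambda W-\theta)=\Lambda^{-2}\int(\mathcal D^2w_1)\,\psi_3(\Lambda W-\theta).
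\]
For $|\mu|\le2$ we have $\partial^\mu w_1\ll|\nabla W|^{-|\mu|}$ and $\partial^\mu(\nabla W/|\nabla W|^2)\ll|\nabla W|^{-1-|\mu|}$. So $\mathcal D^2w_1\ll|\nabla W|^{-4}$, and $\Lambda|\nabla W|^2\ge1$ on its support.
\end{proof}

\begin{lemma}\label{lem-uniform}
For large $T$ and all $j\ge0$ we have $\cE_j(T)\ll2^{-j}T^{-k-1-d/2}$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-j}$ and $\ell=2\Re(E\overline I)=O(1)$. By \eqref{exp1}, $Y=uF+\ell+O(\jp/u)$ on $\cU$. The set $\cU\cap\{Y>T\}$ and the set $\{uF+\ell>T-1\}$ both lie in $\{uF\ge T/2\}$. There $u\gg T\jp$ by \eqref{decay}, so we are in $\cU$ and the error term is $O(1/T)$. Hence \eqref{sandwich} holds with
\[
U=U_\pm=(T\pm C/T-\ell)/F
\]
for a suitable constant $C$. Now $\frac1kU^{-k}=(F/T)^k(\frac1k+\ell/T+O(T^{-2}))$. Also $\E\ell=0$ and $\int\varrho_jF^k\ll\delta^{k-d}=\delta$. By \eqref{EM} and \eqref{between}, $\cE_j(T)$ lies between two quantities of the form
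\begin{equation}\label{crude}
\beta\,\E\int\varrho_j\,\frac{\psi_1(U-\theta)}{U^{k+1}}\de p+O(\delta T^{-k-2}).
\end{equation}

Fix $X,\Xi,\theta$, and write $U=\Lambda W$ with $\Lambda=T/\delta$. We pass to the variable $q=p/\sqrt\delta$. On the support of $\varrho_j$, the function $I/\sqrt\delta$ has modulus $\asymp1$ and bounded $q$-derivatives of every order. So $\delta/F$, $\ell/\sqrt\delta$, $W$ and $w:=\varrho_jW^{-k-1}$ have bounded $q$-derivatives as well. With $\mathsf n=|\nabla_pF|/F^{3/2}$ we have
\[
|\nabla_q(\delta/F)|\asymp\delta\,\mathsf n,\qquad\nabla_qW=(1+O(1/T))\,\nabla_q(\delta/F)+O(\sqrt\delta/T).
\]
Thus $1+\Lambda|\nabla_qW|^2\gg1+T\delta\,\mathsf n^2$. By Lemma \ref{lem-ibp} and Proposition \ref{prop-sub}, the integral in \eqref{crude} is
\[
\ll\Big(\frac\delta T\Big)^{k+1}\int_{\operatorname{supp}\varrho_j}\frac{\mathrm dp}{(1+T\delta\,\mathsf n^2)^2}
\ll\Big(\frac\delta T\Big)^{k+1}\sum_{i\ge0}2^{-4i}\Big(\frac{2^i}{\sqrt{T\delta}}\Big)^d\delta^{-d}
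\ll\frac{\delta^{2-d/2}}{T^{k+1+d/2}} .
\]
The lemma follows because $d\le2$.
\end{proof}

\subsection{Asymptotics for fixed $j$}
Where $F>0$, put
\[
h=2\Re(E/I),\qquad\Phi_m(p)=\E\,\e(-m(\theta+h)).
\]
For $p\in\Crit$, let $\varsigma(p)$ be the signature of the Hessian of $1/F$, and define the real periodic function
\begin{equation}\label{pip}
\pi_p(T)=-\frac{\beta F(p)^{2d+2}}{|\det\nabla^2F(p)|^{1/2}}\sum_{m\ne0}\frac{\e(\operatorname{sgn}(m)\varsigma(p)/8)}{2\pi im|m|^{d/2}}\,\Phi_m(p)\,\e\Big(\frac{mT}{F(p)}\Big).
\end{equation}

\begin{lemma}\label{lem-fixed}
Let $\kappa_j=(k+2)\beta V\int\varrho_jF^{k+1}\de p$. For fixed $j$, as $T\to\infty$,
\[
\cE_j(T)=\kappa_jT^{-k-2}+T^{-k-1-d/2}\Big(\sum_{p\in\Crit}\varrho_j(p)\pi_p(T)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $j$. The support of $\varrho_j$ is a compact subset of $\{F>0\}$. Over it, \eqref{exp2} gives
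\[
Y/F=u+h+\tilde h/u+O(u^{-2}),\qquad\tilde h=|E/I|^2+2\Re(\widetilde E/I).
\]
If $|u-T/F|$ exceeds a large constant, then $Y-T$ has the sign of $u-T/F$. Otherwise $\tilde h/u=F\tilde h/T+O(T^{-2})$. So \eqref{sandwich} holds with
\[
U=U_\pm=\frac TF-h-\frac{F\tilde h}T\pm\frac C{T^2}.
\]
For these thresholds,
\[
\frac1{kU^k}=\frac{F^k}{T^k}\Big(\frac1k+\frac{Fh}T+\frac{F^2}{T^2}\Big(\tilde h+\frac{k+1}2h^2\Big)+O(T^{-3})\Big).
\]
By \eqref{moments} and $\E\widetilde E=0$, we have $\E h=0$, $\E h^2=2V/F$ and $\E\tilde h=V/F$. Therefore $\cE_j(T)$ lies between two quantities of the form
\begin{equation}\label{fine}
\frac{\kappa_j}{T^{k+2}}+\beta\,\E\int\varrho_j\Big(\frac{\psi_1(U-\theta)}{U^{k+1}}+(k+1)\frac{\psi_2(U-\theta)}{U^{k+2}}\Big)\de p+O(T^{-k-3}).
\end{equation}

Near the support of $\varrho_j$ we have $U/T=1/F+O(1/T)$ in every $C^l$ norm, uniformly in $X,\Xi,\theta$. By Proposition \ref{prop-morse}, for large $T$ the phases $U/T$ have boundedly many critical points there, and these are uniformly nondegenerate. Stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives, for $i=1,2$ and uniformly in $m\ne0$,
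\begin{equation}\label{harm}
\int\varrho_j\,(T/U)^{k+i}\,\e(mU)\de p\ll(|m|T)^{-d/2}.
\end{equation}
Expanding $\psi_2$ in its Fourier series, we see that it contributes $O(T^{-k-2-d/2})$ to \eqref{fine}.

For fixed $m$, we treat $\e(m(U-T/F))=\e(-mh)+O(1/T)$ as part of the amplitude. At a critical point, $|\det\nabla^2(1/F)|=F^{-2d}|\det\nabla^2F|$. So for $i=1$ the integral \eqref{harm} equals
\[
(|m|T)^{-d/2}\Big(\sum_{p\in\Crit}\frac{\varrho_jF^{2d+2}}{|\det\nabla^2F|^{1/2}}\,\e\Big(\frac{\operatorname{sgn}(m)\varsigma}8+\frac{mT}F-mh\Big)+o(1)\Big).
\]
Finally we insert $\psi_1(t)=-\sum_{m\ne0}\e(mt)/(2\pi im)$ into \eqref{fine}. This series converges boundedly, to $\psi_1(t)$ if $t\notin\Z$, and $U-\theta\in\Z$ only on a null set of $p$. By \eqref{harm}, we may pass to the limit term by term.
\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

\subsection{The two-term expansions}\label{ss-exp}
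Dividing the bound of Proposition \ref{prop-sub} by $\epsilon^d$ and letting $\epsilon\to0$ gives
\[
\sum_{p\in\Crit,\ |p|<P}\frac{F(p)^{3d/2}}{|\det\nabla^2F(p)|}\ll P^d .
\]
Since $\det\nabla^2F$ is bounded, we have $|\det\nabla^2F|^{-1/2}\ll|\det\nabla^2F|^{-1}$. Taking $P\asymp2^j$, we obtain
\begin{equation}\label{summable}
\sum_{p\in\Crit}\frac{\varrho_j(p)F(p)^{2d+2}}{|\det\nabla^2F(p)|^{1/2}}\ll2^{-j(2-d/2)}\le2^{-j}.
\end{equation}
Hence
\begin{equation}\label{Pi}
\Pi(T)=\sum_{p\in\Crit}\pi_p(T),\qquad\text{with $\pi_p$ as in \eqref{pip},}
\end{equation}
is an absolutely convergent trigonometric series with nonzero frequencies $m/F(p)$. It is real, almost periodic and of mean zero. We denote it by $\Pi_r$ in the rational case and by $\Pi_{\mathrm{irr}}$ in the irrational case.

Since $Y=O(1)$ where $F=0$, Proposition \ref{prop-cusp} gives $\cP=\sum_j\cP^{(j)}$ for large $T$. By Lemma \ref{lem-uniform} and \eqref{summable}, we may sum Lemma \ref{lem-fixed} over $j$ by dominated convergence. This yields
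\[
\cP(T)=\frac{\beta}{kT^k}\int_{\R^d}F^k\de p+\frac{\kappa}{T^{k+2}}+\frac{\Pi(T)+o(1)}{T^{k+1+d/2}},\qquad\kappa=(k+2)\beta V\int_{\R^d}F^{k+1}\de p>0 .
\]
For $d=1$ we have $\int F^2=2\log2$, and the term $\kappa T^{-4}$ is absorbed in the error. For $d=2$ we have $\int F^3=3$ and $(k+2)\beta V=5/\pi^2$. These are the expansions in Theorems \ref{thm-rat} and \ref{thm-irr}.

\subsection{Sharpness}\label{ss-sharp}
Since $F(p)<1$ for $p\ne0$, the frequency $1$ occurs in \eqref{Pi} only for $p=0$ and $m=1$. So $\Pi\not\equiv0$ as soon as $\Phi_1(0)\ne0$. Put
\[
w(t,X)=t+2\Re H(t,X),\qquad\mathcal G(X)=\int_0^1\e(w(t,X))\de t .
\]
At $p=0$ we have $\theta+h=w(\Xi,X)-w(\Xi-\theta,X)$. Integrating over $\theta$ gives
\[
\Phi_1(0)=\E\,\mathcal K(\Xi),\qquad\mathcal K(t)=\frac12\int_0^2\e(-w(t,X))\,\mathcal G(X)\de X .
\]
The maps $X\mapsto H(\cdot,X)$ and $t\mapsto H(t,\cdot)$ are continuous into $L^2$. Hence $\mathcal G$ and $\mathcal K$ are continuous, and
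\begin{equation}\label{positive}
\int_0^1\mathcal K(t)\de t=\frac12\int_0^2|\mathcal G(X)|^2\de X .
\end{equation}
To see that this is positive, take $X=\frac14$. Separating odd and even $n$, we find for almost all $t$ that
\[
2\Re H(t,\tfrac14)=\sum_{n\ge1}2\cos\Big(\frac{\pi n^2}4\Big)\frac{\sin2\pi nt}{\pi n}=\frac{\sqrt2}4\operatorname{sgn}(\sin2\pi t)+\frac12-\Big\{2t+\frac12\Big\}.
\]
So $w(t,\frac14)\equiv-t\pm\sqrt2/4\pmod1$ for $0<\pm t<\frac12$. It follows that $\mathcal G(\frac14)=\frac2\pi\sin(\pi/\sqrt2)\ne0$, and \eqref{positive} is positive.

In the irrational case, $\Phi_1(0)$ equals \eqref{positive}. This completes the proof of Theorem \ref{thm-irr}. In the rational case, \eqref{O0} shows that $\cO_0$ is the preimage under doubling of the reduced fractions with denominator $r/2$. So $\cO_0$ becomes equidistributed as $r\to\infty$, and $\Phi_1(0)$ tends to \eqref{positive}. Hence $\Pi_r\not\equiv0$ for all large even $r$. A nonzero real almost periodic function of mean zero has positive upper limit and negative lower limit, which gives the $\Omega_\pm$ statement.

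It remains to exclude a relative error $o(R^{-4})$ for every even $r$. Fix a non-negative $\zeta\in C_c^\infty(1,2)$ of integral $1$, and write $[f]_S=S^{-1}\int f(T)\zeta(T/S)\de T$. The thresholds in \eqref{crude} and \eqref{fine} satisfy $\partial_TU\asymp2^j$ and $\partial_T^iU\ll2^jT^{1-i}$ for large $T$. In \eqref{crude} this holds uniformly in $j$. Integrating by parts twice in $T$ gives, for $i=1,2$,
\[
\big[T^{k+2}\,U^{-k-i}\,\psi_i(U-\theta)\big]_S\ll2^{-j(k+1)}/S .
\]
So $[T^{k+2}\cE_j]_S$ is $O(2^{-j})$ by \eqref{crude}, and it tends to $\kappa_j$ as $S\to\infty$ by \eqref{fine}. Therefore $[T^{k+2}\sum_j\cE_j]_S\to\kappa>0$. This completes the proof of Theorem \ref{thm-rat}. \qed

\subsection{Products}
Now let $b\ge1$, and let $\E$ again denote the average over $X$ and $\Xi$ only. Put
\[
f=|I_1I_b|^2,\qquad Z=E_1I_b+E_bI_1,\qquad f_1=2\Re(Z\,\overline{I_1I_b}),\qquad\mathsf w=\jp^{-3/2}.
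\]
A prime denotes $\partial/\partial a$. By \eqref{decay}, the functions $f$ and $f_1$ and their first two $a$-derivatives are $O(\mathsf w)$. For each $(u,p)$ we have $\E f_1=\E f_1'=0$.

\begin{lemma}\label{lem-prod}
For large $T$,
\[
\cP_b(T)-\frac\beta{kT^k}\int_{\R^d}f^{k/2}\de p\ll\frac1{T^{k+2}}+\frac1{T^{k+1}}\int_{\R^d}\jp^{-d-3/2}\min\Big(1,\frac1{T\jp^4(f')^2}\Big)\de p .
\]
\end{lemma}

\begin{proof}
By \eqref{exp1}, $Y=|uI_1I_b+Z|+O(\jp/u)$ on $\cU$, and $Z=O(1)$. If $Y>T/2$ at a point of $\cU$, or if $|uI_1I_b+Z|>T/2$, then $u\gg T\jp$, and the error term is $O(1/T)$. So $\cU\cap\{Y>T\}$ lies between the two sets $\{u^2f+uf_1>T^2\pm C\}$. Changing $T^2$ by $O(1)$ changes the main term by $O(T^{-k-2})$. With $z=T/u$, it therefore suffices to compare
\begin{equation}\label{compare}
\fm\{f+f_1/u>z^2\}\qquad\text{with}\qquad\fm\{f>z^2\}=\frac\beta{kT^k}\int f^{k/2}\de p .
\end{equation}

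Fix $u,v,X,\Xi$. For a large constant $C_0$, define the following functions of $a$:
\[
\mathcal Q=(f')^2+\frac{C_0\mathsf w^2}u,\qquad\varpi=\frac{C_0\mathsf w^2}{u\mathcal Q}\in(0,1],\qquad\sigma=\frac{f_1f'}{u\mathcal Q}.
\]
Since $f'\mathcal Q'\ll\mathsf w\mathcal Q$, we have $|\sigma|+|\sigma'|\ll\varpi/C_0$ and $\sigma^2\ll\varpi/(C_0u)$, with constants independent of $C_0$. Fix $C_0$ so that $|\sigma|,|\sigma'|\le\frac12$. Then $a\mapsto a-\sigma(a)$ is a diffeomorphism of $\R$, and Taylor's theorem gives
\[
\Big(f+\frac{f_1}u\Big)(a-\sigma)=f(a)+\frac{\varpi f_1}u+O\Big(\mathsf w\sigma^2+\frac{\mathsf w|\sigma|}u\Big)=f(a)+O\Big(\frac{\mathsf w\varpi}u\Big).
\]
Thus $\Leb\{a:f+f_1/u>z^2\}$ lies between the integrals of $1-\sigma'$ over the two sets $\{f>z^2\pm C\mathsf w\varpi/u\}$. These sets do not depend on $X,\Xi$, and $\E\sigma'=0$. So the two quantities in \eqref{compare} differ by at most $\fm\{|f-z^2|\le C\mathsf w\varpi/u\}$.

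On this last set, $|\sqrt f-z|\le C\mathsf w\varpi/T$. Hence $z\ll\jp^{-1}$, and so
\[
\varpi\le\min\Big(1,\frac{C_0\mathsf w^2z}{T(f')^2}\Big)\ll\min\Big(1,\frac1{T\jp^4(f')^2}\Big).
\]
Since $u^{-k-1}|\mathrm du|=T^{-k}z^d|\mathrm dz|$, integration in $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
(i) The function $f'$ is real analytic and not identically zero, so it is nonzero almost everywhere. By dominated convergence, the integral on the right of Lemma \ref{lem-prod} tends to $0$.

(ii) Let $d=1$. The function $f$ is even. By Lemma \ref{lem-1d}, for large $a$ we have $\jp^4(f')^2\asymp\eta_b^2/a$, and the interval $[n,n+1]$ contributes $O(n^{-5/2}\sqrt{n/T})$ to the integral. These contributions sum to $O(T^{-1/2})$. Let $\nu=\nu(b)$ be the largest order of a zero of $f'$ in the remaining compact interval. That interval contributes $O(T^{-1/(2\nu)})$. This gives the stated error term.

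The zero of $f'$ at $a=0$ is simple, because $f(a)=b^2F(a)F(b^2a)$. Let $\chi(x)=\frac{\mathrm d}{\mathrm dx}\log F(e^x)$, a non-constant analytic function on $\R$. If $f'$ has a multiple zero at $a=e^x$, then, with $\tilde x=x+2\log b$,
\[
\chi(x)+\chi(\tilde x)=0,\qquad\chi'(x)+\chi'(\tilde x)=0 .
\]
Only countably many pairs $(x,\tilde x)$ satisfy $\chi'(x)=\chi'(\tilde x)=0$. The other solutions have $\chi'(\tilde x)\ne0$. They lie on countably many analytic graphs $\tilde x=\mathsf g(x)$ defined by the first equation, and the second equation says that $\mathsf g'(x)=1$. So $2\log b$ is a critical value of the analytic function $\mathsf g(x)-x$, and there are only countably many of these. Hence $\nu(b)=1$ outside a countable set.

(iii) Let $F_b=\sqrt f$. It is positive and attains its maximum $b$ only at $a=0$, where it is nondegenerate. With $\zeta$ as in Section \ref{ss-sharp}, consider
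\[
\mathcal J(T)=\int_{\cU}\zeta(Y/T)\,\e\big(Y/(nb)\big)\de\fm=\int\cP_b(t)\,\frac{\mathrm d}{\mathrm dt}\Big(\zeta(t/T)\,\e\big(t/(nb)\big)\Big)\de t .
\]
If the relative error in (ii) were $o(R^{-3})$, the second expression would be $o(T^{-5/2})$.

Where $Y\asymp T$, we have $Y=F_b(u+h_b)+O(1/T)$, with $h_b=\Re(E_1/I_1+E_b/I_b)$ and $F_bh_b=O(1)$. Since $b=1+1/n$, the function $h_b$ has period $n$ in $u$. Expand
\[
\E\,\e\big(F_bh_b/(nb)\big)=\sum_{m\in\Z}g_m(a)\,\e(-mu/n)
\]
in $L^2(\R/n\Z)$. The coefficients $g_m$ are continuous and $|g_m|\le1$. With the Schwartz function $\hat\zeta(\omega)=\int t^{-3}\zeta(t)\e(\omega t)\de t$, we get
\[
\mathcal J(T)=\frac\beta{T^2}\sum_m\int_\R F_b^2\,g_m\,\hat\zeta\Big(\frac Tn\Big(\frac1b-\frac m{F_b}\Big)\Big)\de a+O(T^{-3}).
\]
For $m\ne1$ we have $|1/b-m/F_b|\gg1+|m|$, so these terms contribute $O(T^{-3})$. In the term $m=1$, substitute $a=\omega/\sqrt T$. For $C>0$ we have
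\[
\int_\R\hat\zeta(-C\omega^2)\de\omega=\frac{\e(-1/8)}{\sqrt{2C}}\int t^{-7/2}\zeta(t)\de t\ne0 .
\]
So $T^{5/2}\mathcal J(T)$ tends to a nonzero multiple of $g_1(0)$.

Since $\cO_0=\{0,\frac12\}$, we may take $\Xi=0$. At $a=0$ we then have
\[
h_b=\sum_{j\ge1}\frac{\cos(\pi j^2X)}{\pi j}\Big(\sin2\pi ju+\frac{\sin2\pi jbu}b\Big),\qquad
\E h_b^2=\sum_{j\ge1}\frac{(\sin2\pi ju+b^{-1}\sin2\pi jbu)^2}{2\pi^2j^2}.
\]
The coefficient of $\e(-u/n)$ in $\E h_b^2$ is $1/(4\pi^2b)$. Also $\E h_b=0$, and $h_b$ is bounded independently of $n$. So $\E\,\e(h_b/n)=1-2\pi^2n^{-2}\E h_b^2+O(n^{-3})$ with an absolute constant. Hence $g_1(0)=-1/(2bn^2)+O(n^{-3})$, which is nonzero for large $n$. Thus $\mathcal J(T)$ is not $o(T^{-5/2})$.
\end{proof}

\subsection{Final remark on the pair $c=\alpha=0$}
For $r=2$ and $b=1$ we may take $\Xi=0$, so that $E=\e(a/2)H(\theta,X)$. This is invariant under $(\theta,X)\mapsto(\theta+\frac12,X+1)$. Hence $\Phi_m(p)=0$ for odd $m$, and the frequency $2$ in $\Pi_2$ comes only from $p=0$ and $m=2$. Its coefficient is a nonzero multiple of
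\begin{equation}\label{open}
\Phi_2(0)=\int_0^1\!\!\int_0^1\cos\Big(4\pi\theta+8\sum_{n\ge1}\frac{\cos(\pi n^2X)\sin(2\pi n\theta)}n\Big)\de\theta\de X .
\end{equation}
So the exponent $3$ is optimal for $c=\alpha=0$ unless this number vanishes. We have not proved that it is nonzero.

\end{document}
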